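\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\isomto}{\overset{\sim}{\to}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ob{ob}
\def\bQ{{\mathbf Q}} \def\bC{{\mathbf C}}
\def\cO{{\mathcal O}} \def\cD{{\mathcal D}} \def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}} \def\cK{{\mathcal K}} \def\cI{{\mathcal I}}
\def\cEnd{{\mathcal E}nd\,}
\def\rH{{\mathrm H}} \def\HT{{\mathrm{HT}}} \def\rmd{{\mathrm d}}
\def\Td{{\mathrm{Td}}}
\def\fg{{\mathfrak g}} \def\fa{{\mathfrak a}} \def\fsl{{\mathfrak{sl}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\begin{document}

\title[Derived invariance of the LLV Lie algebra]
{An elementary proof of the derived invariance of the LLV Lie algebra}
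\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Taelman's theorem that a derived equivalence between holomorphic symplectic varieties identifies their Looijenga--Lunts--Verbitsky Lie algebras. The known proof depends on the solution of C\u{a}ld\u{a}raru's conjecture, and through it on the formality theorems of deformation quantization. We replace this input by a short Chern--Weil computation, which comes down to the cyclicity of the trace and the addition formula for $\coth$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\label{subsec:background}
Varieties are smooth and projective over $\bC$, and $\cD X$ is the bounded derived category of $X$. An equivalence $\Phi\colon\cD X_1\isomto\cD X_2$ has a kernel $\cP\in\cD(X_1\times X_2)$, unique up to isomorphism. Its Mukai vector $v(\cP)=\sqrt{\Td}\,\ch(\cP)$ gives a bijection
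\[
 \Phi^\rH\colon\rH(X_1,\bQ)\to\rH(X_2,\bQ),\qquad y\mapsto p_{2*}\big(p_1^*y\cdot v(\cP)\big).
\]
This map intertwines the operators $h'$ that act by $q-p$ on $\rH^{p,q}$. For these facts see \cite[5.14, 5.33, 5.39]{HuybrechtsFM}.

Let $h$ act by $n-\dim X$ on $\rH^n(X,\bQ)$, and let $e_\lambda$ be cup product with a class $\lambda$ of degree $2$. Call $\lambda$ \emph{Lefschetz} if there is an operator $f_\lambda$ of degree $-2$ with $[e_\lambda,f_\lambda]=h$. Such an operator is unique, being the third member of an $\fsl_2$-triple. The \emph{LLV Lie algebra} $\fg(X)\subset\End\rH(X,\bQ)$ of Looijenga--Lunts \cite{LL} and Verbitsky \cite{V96} is generated by the triples $(e_\lambda,h,f_\lambda)$ of the rational Lefschetz classes.

\subsection{Derived invariance of the LLV Lie algebra}
A variety is \emph{holomorphic symplectic} if it carries an everywhere non-degenerate holomorphic $2$-form. It need not be simply connected, and the form need not be unique up to scalars. We reprove the main theorem of \cite{Taelman}.

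\begin{bigthm}[Taelman; \S~\ref{subsec:proof-A}]\label{thm:A}
If $\Phi\colon\cD X_1\isomto\cD X_2$ is an equivalence between holomorphic symplectic varieties, then
\[
 \Phi^\rH\,\fg(X_1)\,(\Phi^\rH)^{-1}=\fg(X_2).
\]
Thus conjugation by $\Phi^\rH$ is a canonical isomorphism $\Phi^\fg\colon\fg(X_1)\isomto\fg(X_2)$ of Lie algebras over $\bQ$, for which $\Phi^\rH$ is equivariant.
\end{bigthm}

The proof in \cite{Taelman} passes through the action of Hochschild cohomology on Hochschild homology. To compute this action it invokes the theorem of Calaque, Rossi and Van den Bergh \cite{CRVdB}, which rests on the formality theorems of Kontsevich \cite{Kontsevich} and Shoikhet \cite{Shoikhet}. It also needs the comparison of $\Phi^\rH$ with the map on Hochschild homology \cite{MS}, and the semisimplicity of $\fg(X)$. The later treatments and applications that we know of, such as \cite{Beckmann,Leijnse,Abuaf}, depend on \cite{CRVdB} as well.

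The proof below uses none of these results, and Hochschild homology does not occur in it. Apart from \S~\ref{subsec:background}, the Hodge decomposition and basic facts on Atiyah classes, we quote only the classical Hochschild--Kostant--Rosenberg (HKR) isomorphism, untwisted and as an isomorphism of vector spaces.

\subsection{Contracting a Mukai vector}
Put
\[
 \HT^2(Z):=\rH^2(Z,\cO_Z)\oplus\rH^1(Z,T_Z)\oplus\rH^0(Z,\wedge^2T_Z).
\]
In local holomorphic coordinates $z^i$, let $\iota_i$ be contraction with $\partial_i=\partial/\partial z^i$. Repeated indices are summed. An element $\mu=(\alpha,\eta,\tau)$ of $\HT^2(Z)$, with $\tau^{ij}=-\tau^{ji}$, acts on the Dolbeault cohomology $\rH(Z,\bC)$ by
\[
 \iota_\mu:=\alpha+\eta^i\iota_i+\tau^{ij}\iota_i\iota_j.
\]
Let $A=\rmd z^iA_i$ be an Atiyah form of $\cP\in\cD Z$, so that $\ch(\cP)=\tr e^A$ (see \S~\ref{subsec:atiyah}). Substituting $A_i$ for $\iota_i$, and adding a correction that lies in $\rH^2(Z,\cO_Z)$, we define
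\[
 \ob_\cP(\mu):=\alpha+\eta^iA_i+\tau^{ij}A_iA_j+\tfrac1{24}\,\iota_\tau c_2(Z)\ \in\ \Ext^2(\cP,\cP).
\]

\begin{bigthm}[\S~\ref{subsec:proof-B}]\label{thm:B}
Let $Z$ be holomorphic symplectic. For all $\cP\in\cD Z$ and $\mu\in\HT^2(Z)$ we have
\[
 \iota_\mu v(\cP)=\sqrt{\Td_Z}\cdot\tr\big(\ob_\cP(\mu)\,e^A\big)\quad\text{in }\rH(Z,\bC).
\]
\end{bigthm}

Theorem~\ref{thm:A} follows in two steps. Applied to the kernel of $\Phi$, the formula shows that $\Phi^\rH$ matches the operators $\iota_\mu$ on $X_1$ with those on $X_2$ (\S~\ref{sec:kernel}). A Weyl element normalizing $\fg(X)\otimes\bC$ then turns the $\iota_\mu$ into the $e_\lambda$, and $h'$ into $h$ (\S~\ref{sec:LLV}).

\subsection{Earlier work}
What is new here is the direct proof of Theorem~\ref{thm:B}, and the resulting route to Theorem~\ref{thm:A}. The statement of Theorem~\ref{thm:B} is in essence a special case of \cite{CRVdB}. Huang \cite[Thm.~B]{Huang} has deduced from \cite{CRVdB} the corresponding vanishing statement, for all varieties and in all degrees. The case $\tau=0$ belongs to the theory of the semiregularity map \cite{BF}. The case $\cP=\cO_Z$ is known from the wheeling theorem, by a method of Hitchin--Sawon and Nieper-Wi\ss kirchen; see \cite{HS} and \cite[Cor.~3.19]{Jiang}.

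Our computation is guided by Kapranov's Lie algebra structure on $T_Z[-1]$ \cite{Kapranov}, for which the Todd class is the Jacobian of the exponential map \cite{Markarian}. In this dictionary Theorem~\ref{thm:B} is the formula of Harish-Chandra and Duflo \cite{Duflo} for the Casimir operator. The function $r$ of \S~\ref{subsec:connection} and its functional equation come from the classical dynamical Yang--Baxter equation \cite{EV}, which Alekseev and Meinrenken related to Duflo's theorem; see \cite{AM}.

Proposition~\ref{prop:toda} is due to Toda \cite{Toda}. The plan of comparing $\HT^2$ with $\rH^2$, and the use of the classes $\sigma\pm\bar\sigma$ in Lemma~\ref{lemma:weyl}, are taken from \cite{Taelman}. The idea that a symmetry of the cohomology exchanges the two actions is Verbitsky's \cite{V99}. We include proofs of these borrowed steps.

\section{Contracting a Mukai vector}\label{sec:formula}

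In this section we prove Theorem~\ref{thm:B}.

\subsection{Atiyah forms}\label{subsec:atiyah}
Represent $\cP$ by a bounded complex of vector bundles, with differential $d_\cP$. Smooth forms with values in $\cEnd\cP$ make up an algebra graded by total degree, with differential $\delta=[\bar\partial+d_\cP,-]$. Commutators and traces are taken in the graded sense. The $\iota_i$ are odd derivations, and $\tr$ commutes with $\delta$ and with the $\iota_i$.

Choose a smooth $(1,0)$-connection $\nabla$ on each term of $\cP$, and put
\[
 A_i:=\kappa\,[\bar\partial+d_\cP,\nabla_i],\qquad A:=\rmd z^iA_i,\qquad \kappa:=(2\pi\sqrt{-1})^{-1}.
\]
Then $A_i$ is odd, $A$ is even and nilpotent, both are $\delta$-closed, and we have $\iota_iA=A_i$ and $\iota_iA_j=0$. The cocycle $(A_i)$ represents the Atiyah class in $\Ext^1(\cP,\cP\otimes\Omega^1_Z)$ up to a non-zero constant, and
\[
 \chi:=\tr e^A
\]
represents $\ch(\cP)$; see \cite{Atiyah,BF,LM}. The forms of type $(0,\ast)$ compute $\Ext^\ast(\cP,\cP)$, which gives a meaning to $\ob_\cP(\mu)$ and to the right-hand side of Theorem~\ref{thm:B}.

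By a \emph{tensor} we mean a global smooth form with values in $T_Z^{\otimes m}\otimes(\Omega_Z^1)^{\otimes n}$, possibly tensored with $\cEnd\cP$. We write tensors in components, on which $\delta$ acts one by one. The symbol $\equiv$ denotes equality up to $\delta$ of a tensor. Such a congruence remains valid after multiplying by a closed tensor, contracting indices, or taking traces.

\subsection{A symplectic connection}\label{subsec:connection}
Fix an everywhere non-degenerate bivector $\tau\in\rH^0(Z,\wedge^2T_Z)$, and let $\sigma=(\sigma_{ij})$ be the inverse matrix. It is a holomorphic $2$-form on a projective variety, so it is closed. Gluing the flat connections of holomorphic Darboux charts with a partition of unity gives a torsion-free $(1,0)$-connection on $T_Z$ that preserves $\sigma$ and $\tau$.

Write $\nabla_i\partial_j=\Gamma^k_{ij}\partial_k$, and let $R=\rmd z^iR_i$ be the Atiyah form of this connection. The matrix $R_i$ has the odd entries $R^k_{ij}=\kappa\,\bar\partial\Gamma^k_{ij}$, and $R$ has the even entries $R^k_j=\rmd z^iR^k_{ij}$. In a Darboux chart one sees that the $R_i$ take values in the symplectic Lie algebra. Hence
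\begin{equation}\label{eq:symmetries}
 R^k_{ij}=R^k_{ji},\qquad \tau^{il}R^m_{ik}=\tau^{im}R^l_{ik},\qquad \tr R=0.
\end{equation}

\begin{lemma}\label{lemma:jacobi}
We have $[A_i,A_j]\equiv R^k_{ij}A_k$ and $[A,A_j]\equiv R^k_jA_k$.
\end{lemma}

\begin{proof}
The covariant derivative $[\nabla_i,A_j]-\Gamma^k_{ij}A_k$ is a tensor, and its image under $\kappa\delta$ is $[A_i,A_j]-R^k_{ij}A_k$. Multiplying by $\rmd z^i$ gives the second congruence.
\end{proof}

For a power series $g(x)$ put $\check g(x):=g(-x)$ and
\[
 g^{ij}:=\tau^{ik}\,g(R)^j_k .
\]
Since $R\otimes1+1\otimes R$ annihilates $\tau$, we have $g^{ij}=-\check g^{ji}$. In particular $g^{ij}$ is symmetric if $g$ is odd. Now define
\[
 \phi:=\tfrac12\tr\log\frac{R/2}{\sinh(R/2)},\qquad
 r(x):=\frac{\rmd}{\rmd x}\log\frac{x/2}{\sinh(x/2)}=\frac1x-\frac12\coth\frac x2 .
\]
The power series $r$ is odd, and $e^\phi$ represents $\sqrt{\Td_Z}$ because $\tr R=0$. By cyclicity of the trace,
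\[
 \chi_i:=\iota_i\chi=\tr(A_ie^A),\qquad \phi_i:=\iota_i\phi=\tfrac12\tr\big(R_i\,r(R)\big),
\]
and (\ref{eq:symmetries}) gives
\begin{equation}\label{eq:gradient}
 2\tau^{il}\phi_i=\tau^{il}R^m_{ik}\,r(R)^k_m=r^{ik}R^l_{ik}.
\end{equation}
The Leibniz rule for $\iota_\tau=\tau^{ij}\iota_i\iota_j$ reads
\begin{equation}\label{eq:leibniz}
 e^{-\phi}\,\iota_\tau(e^\phi\chi)=
 \big(\iota_\tau\chi+2\tau^{ij}\phi_i\chi_j\big)+\big(\iota_\tau\phi+\tau^{ij}\phi_i\phi_j\big)\chi .
\end{equation}
We compute the two brackets in turn.

\subsection{The Chern character}

\begin{lemma}\label{lemma:chern}
$\iota_\tau\chi+2\tau^{ij}\phi_i\chi_j\equiv\tr(\tau^{ij}A_iA_je^A)$.
\end{lemma}

\begin{proof}
Put $M(g):=g^{ij}\tr(A_iA_je^A)$, so that the right-hand side is $M(1)$. Iterating Lemma~\ref{lemma:jacobi} gives $e^{tA}A_je^{-tA}\equiv(e^{tR})^k_jA_k$. Since $\iota_je^A=\int_0^1e^{tA}A_je^{(1-t)A}\,\rmd t$, it follows that
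\[
 \iota_\tau\chi=\tau^{ij}\tr(A_i\,\iota_je^A)\equiv M\Big(\frac{e^x-1}{x}\Big).
\]
The symmetry of $r^{ij}$, Lemma~\ref{lemma:jacobi} and (\ref{eq:gradient}) give
\[
 2M(r)=r^{ij}\tr\big([A_i,A_j]e^A\big)\equiv r^{ij}R^k_{ij}\chi_k=2\tau^{ij}\phi_i\chi_j .
\]
Finally, by cyclicity of the trace,
\[
 \tr(A_iA_je^A)=-\tr(A_je^AA_i)\equiv-(e^R)^k_i\tr(A_jA_ke^A),
\]
so that $M(g)\equiv M(e^x\check g)$. In particular $M(e^x)\equiv M(1)$ and $M(e^xr)\equiv-M(r)$. The lemma follows by applying $M$ to the identity
\[
 \frac{e^x-1}{x}+(1-e^x)\,r(x)=\frac{1+e^x}{2}.\qedhere
\]
\end{proof}

\subsection{The Todd class}

\begin{lemma}\label{lemma:todd}
$\iota_\tau\phi+\tau^{ij}\phi_i\phi_j\equiv-\frac1{24}\tau^{ij}\tr(R_iR_j)$.
\end{lemma}

\begin{proof}
Define a linear map $\Theta$ from $\bC[[a,b,c]]$ to closed forms by
\[
 \Theta\big(g_1(a)g_2(b)g_3(c)\big):=g_1^{ij}\,\tr\big(R_i\,g_2(-R)\,R_j\,g_3(R)\big).
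\]
Only monomials of degree at most $\dim Z$ contribute. This map has two properties.

First, $\Theta\equiv0$ on multiples of $a+b+c$. Indeed, multiplying the argument by $a+b+c$ replaces the factor $R_j$ by $R^k_jR_k-[R,R_j]$, which is exact by Lemma~\ref{lemma:jacobi} for $\cP=T_Z$.

Second, $\Theta$ is invariant under permutations of $a,b,c$. To see this, consider the trilinear form $C(u,v,w):=\sigma(u^iR_iv,w)$. It is symmetric in $u,v$ because $\nabla$ is torsion-free, and in $v,w$ because $R_i$ is symplectic. As $R^m_{ij}=C_{ijk}\tau^{km}$, and $g_2(-R)$ is the $\sigma$-adjoint of $g_2(R)$, the expression defining $\Theta$ equals
\[
 -\tau^{ii'}\tau^{jj'}\tau^{kk'}\,C_{ijk}\;
 C\big(g_1(R)\partial_{i'},\,g_3(R)\partial_{j'},\,g_2(R)\partial_{k'}\big).
\]
This is symmetric in $g_1,g_2,g_3$.

We now express both terms of the lemma through $\Theta$. From $\iota_jR^n=\sum_{k+l=n-1}R^kR_jR^l$ and the oddness of $r$ we get
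\[
 \iota_\tau\phi=\tfrac12\tau^{ij}\tr\big(R_i\,\iota_jr(R)\big)
 =\tfrac12\,\Theta\Big(\frac{r(b)+r(c)}{b+c}\Big).
\]
From (\ref{eq:gradient}) and Lemma~\ref{lemma:jacobi} we get
\[
 \tau^{ij}\phi_i\phi_j=\tfrac14r^{ij}\tr\big(R^k_{ij}R_k\,r(R)\big)
 \equiv\tfrac14r^{ij}\tr\big([R_i,R_j]\,r(R)\big)=\tfrac12\,\Theta\big(r(a)r(c)\big).
\]
By the second property, the sum of the two is congruent to $\frac16\Theta(S)$, where
\[
 S:=\sum_{\mathrm{cyclic}}\Big(r(b)r(c)+\frac{r(b)+r(c)}{b+c}\Big).
\]
On the plane $a+b+c=0$ we have $\sum_{\mathrm{cyclic}}1/(bc)=0$, and therefore
\[
 S=\sum_{\mathrm{cyclic}}\Big(r(b)-\frac1b\Big)\Big(r(c)-\frac1c\Big)
 =\frac14\sum_{\mathrm{cyclic}}\coth\frac b2\coth\frac c2=-\frac14
\]
by the addition formula for $\coth$. So $S+\frac14$ is a multiple of $a+b+c$, and the first property gives $\frac16\Theta(S)\equiv-\frac1{24}\Theta(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:proof-B}
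Both sides are linear in $\mu$, and neither depends on a connection on $T_Z$. We treat the three summands of $\HT^2(Z)$ separately. For $\mu=\alpha$ there is nothing to prove.

Let $\mu=\tau$. If $\tau_0$ is everywhere non-degenerate, then so is $\tau+t\tau_0$ for large $t$. By linearity we may thus assume that $\tau$ is everywhere non-degenerate, and use the connection of \S~\ref{subsec:connection}. The class $c_2(Z)$ is represented by $-\frac12\tr R^2$, so $\iota_\tau c_2(Z)$ is represented by $-\tau^{ij}\tr(R_iR_j)$. The formula now follows by inserting Lemmas~\ref{lemma:chern} and~\ref{lemma:todd} in (\ref{eq:leibniz}).

Let $\mu=\eta$, and use any connection as in \S~\ref{subsec:connection}. The operator $\iota_\eta$ is a derivation and $\iota_\eta\chi=\tr(\eta^iA_ie^A)$, so it suffices to show that $\iota_\eta\phi=\frac12\tr(\eta^iR_i\,r(R))$ is exact. But applying $\kappa\delta$ to the tensor $\partial_j\eta^k+\Gamma^k_{ji}\eta^i$ gives $R^k_{ji}\eta^i\equiv0$. By (\ref{eq:symmetries}) this says that $\eta^iR_i\equiv0$. \qed

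\section{The kernel of a derived equivalence}\label{sec:kernel}

In this section we apply Theorem~\ref{thm:B} to the kernel $\cP$ of an equivalence $\Phi\colon\cD X_1\isomto\cD X_2$ between holomorphic symplectic varieties. The product $Z=X_1\times X_2$ is again holomorphic symplectic. Using $T_Z=p_1^*T_{X_1}\oplus p_2^*T_{X_2}$, we regard $\HT^2(X_1)$ and $\HT^2(X_2)$ as subspaces of $\HT^2(Z)$.

\subsection{Self-extensions of the kernel}
Let $\cI$ be the ideal of the diagonal in $X\times X$, and let $\mathrm{at}\colon\cO_\Delta\to\cO_\Delta\otimes p_2^*\Omega^1_X[1]$ be the class of the extension
\begin{equation}\label{eq:jets}
 0\to\cI/\cI^2\to\cO_{X\times X}/\cI^2\to\cO_\Delta\to0 .
\end{equation}
In degree $2$, the HKR theorem states that contraction with $1$, $\mathrm{at}$ and $\mathrm{at}\circ\mathrm{at}$ on the three summands defines a linear bijection
\begin{equation}\label{eq:HKR}
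 \HT^2(X)\isomto\Ext^2_{X\times X}(\cO_\Delta,\cO_\Delta).
\end{equation}
See \cite[Thm.~4.1, Prop.~4.4]{Caldararu} or \cite[Thm.~2.5, Prop.~5.3]{Toda}. Normalizations vary by non-zero factors on the summands, which does not affect bijectivity.

\begin{proposition}[Toda {\cite[\S~5]{Toda}}]\label{prop:toda}
For $n=1,2$ the map $\ob_\cP\colon\HT^2(X_n)\to\Ext^2(\cP,\cP)$ is bijective.
\end{proposition}

\begin{proof}
The kernel $\cQ$ of $\Phi^{-1}$ is a two-sided inverse of $\cP$ under convolution. Having such an inverse is symmetric in the two factors, so we may take $n=2$. For a bivector $\tau$ on $X_2$, the class $\iota_\tau c_2(Z)=\iota_\tau c_2(X_2)$ lies in $\rH^2(X_2,\cO_{X_2})$. The correction term therefore only composes the map with a unipotent automorphism of $\HT^2(X_2)$, and we may omit it.

The convolution functor
\[
 \cD(X_2\times X_2)\to\cD(X_1\times X_2),\qquad
 \cK\mapsto p_{13*}(p_{12}^*\cP\otimes p_{23}^*\cK)
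\]
is an equivalence, with inverse given by $\cQ$. It commutes with tensoring by bundles from the last factor. It sends $\cO_\Delta$ to $\cP$, and (\ref{eq:jets}) to the sequence of $1$-jets of $\cP$ along $X_2$. Hence it sends $\mathrm{at}$ to the $p_2^*\Omega^1_{X_2}$-component of the Atiyah class of $\cP$. Up to non-zero factors on the summands, our map is thus (\ref{eq:HKR}) followed by the bijection that this equivalence induces on $\Ext^2$.
\end{proof}

\subsection{Transport of the contraction operators}
Write $\fa'(X)\subset\End\rH(X,\bC)$ for the space of operators $\iota_\mu$ with $\mu\in\HT^2(X)$.

\begin{proposition}\label{prop:transport}
$\Phi^\rH\,\fa'(X_1)\,(\Phi^\rH)^{-1}=\fa'(X_2)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:toda}, the relation $\ob_\cP(\mu_1)=\ob_\cP(\mu_2)$ is a bijection between $\HT^2(X_1)$ and $\HT^2(X_2)$. By Theorem~\ref{thm:B}, it implies $\iota_{\mu_1}v(\cP)=\iota_{\mu_2}v(\cP)$. The operator $\iota_{\mu_2}$ commutes with $p_{2*}$ and with multiplication by $p_1^*y$, so
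\[
 \iota_{\mu_2}\Phi^\rH(y)=p_{2*}\big(p_1^*y\cdot\iota_{\mu_1}v(\cP)\big).
\]
If $z^i$ is a coordinate on $X_1$, then a form in the image of the derivation $\iota_i$ has no component of top degree along $X_1$. Under $p_{2*}$ we can therefore move each $\iota_i$ to the other factor by the Leibniz rule. For $\mu_1=(\alpha,\eta,\tau)$ this gives
\[
 \iota_{\mu_2}\circ\Phi^\rH=\Phi^\rH\circ\iota_{(\alpha,-\eta,\tau)},
\]
and the proposition follows.
\end{proof}

\section{The LLV Lie algebra}\label{sec:LLV}

In this section we deduce Theorem~\ref{thm:A} from Proposition~\ref{prop:transport}.

\subsection{A Weyl element}\label{subsec:weyl}
Write $\fa(X)\subset\End\rH(X,\bC)$ for the space of operators $e_\lambda$ with $\lambda\in\rH^2(X,\bC)$. The complex Lefschetz classes are those that satisfy the conclusion of the hard Lefschetz theorem. They form a Zariski open set, in which the rational classes are dense and on which $f_\lambda$ is a regular function of $\lambda$. Hence $\fg(X)_\bC$ is generated by all the $\fsl_2$-triples $(e,h,f)$ with $e\in\fa(X)$. In particular it is determined by the pair $(\fa(X),h)$.

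\begin{lemma}\label{lemma:weyl}
If $X$ is holomorphic symplectic, then there is an automorphism $w$ of $\rH(X,\bC)$ with
\[
 whw^{-1}=h',\qquad w\,\fa(X)\,w^{-1}=\fa'(X),\qquad w\,\fg(X)_\bC\,w^{-1}=\fg(X)_\bC .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a symplectic form, locally $\sum_{k=1}^d\rmd u_k\wedge\rmd v_k$, and let $f=\sum_k\iota_{v_k}\iota_{u_k}$ be contraction with the dual bivector. Let $h_p$ and $h_q$ act by $p-d$ and $q-d$ in bidegree $(p,q)$. Then $(e_\sigma,h_p,f)$ is an $\fsl_2$-triple of endomorphisms of the holomorphic bundle $\Omega^\bullet_X$. This is immediate for $d=1$, and the general case is locally a tensor product. Put
\[
 w:=\exp(e_\sigma)\exp(-f)\exp(e_\sigma).
\]
Conjugation by $w$ negates $h_p$ and fixes $h_q$, so it sends $h=h_p+h_q$ to $h'$.

Multiplication by a holomorphic $1$-form $\theta$ commutes with $e_\sigma$ and has weight $1$ for $h_p$. It is thus a highest weight vector of a standard representation of $\fsl_2$, and $w\theta w^{-1}=-[f,\theta]$. Explicitly,
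\[
 w\,\rmd u_k\,w^{-1}=-\iota_{v_k},\qquad w\,\rmd v_k\,w^{-1}=\iota_{u_k}.
\]
So $w$ conjugates the bundle $\Omega_X^j$, acting by multiplication, isomorphically onto the bundle $\wedge^jT_X$, acting by contraction. Taking $\rH^{2-j}$ for $j=0,1,2$ gives the second claim.

For the third claim it suffices to show that $f\in\fg(X)_\bC$. Since $\bar\sigma$ has type $(0,2)$, we have $[e_{\bar\sigma},f]=0$. Complex conjugation on $\rH(X,\bC)$ gives $[e_\sigma,\bar f]=0$ and $[e_{\bar\sigma},\bar f]=h_q$. Therefore $[e_{\sigma\pm\bar\sigma},f\pm\bar f]=h$. Both $f+\bar f$ and $f-\bar f$ then lie in $\fg(X)_\bC$, and so does $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:proof-A}
Choose $w_1$ and $w_2$ for $X_1$ and $X_2$ as in Lemma~\ref{lemma:weyl}. By Proposition~\ref{prop:transport} and \S~\ref{subsec:background}, the map $\Phi^\rH$ carries the pair $(\fa'(X_1),h')$ to $(\fa'(X_2),h')$. Hence $w_2^{-1}\Phi^\rH w_1$ carries $(\fa(X_1),h)$ to $(\fa(X_2),h)$, and so conjugates $\fg(X_1)_\bC$ onto $\fg(X_2)_\bC$. Since $w_n$ normalizes $\fg(X_n)_\bC$, the same is true of $\Phi^\rH$. Finally, $\Phi^\rH$ is defined over $\bQ$ and $\fg(X_n)=\fg(X_n)_\bC\cap\End\rH(X_n,\bQ)$, so $\Phi^\rH$ conjugates $\fg(X_1)$ onto $\fg(X_2)$. \qed

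\end{document}
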